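# Grid Cost Allocation in Peer-to-Peer Electricity Markets: Subexponential and Polynomial-Time Guarantees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bucher et al. (2025) allocate grid fees in Peer-to-Peer (P2P) electricity markets through a Quadratic Unconstrained Binary Optimization (QUBO) problem with $n\approx N^2/4$ variables on $N$ buses. Their best solver reached a 5% error in an empirical time proportional to $1.02^n$. We prove that any fixed relative error can be reached deterministically in time $2^{O(\sqrt n)}$, on every sparse grid and for all loads and tariffs. Under the Exponential Time Hypothesis, the order of this exponent is optimal. For bounded random loads and fixed tariff parameters on planar grids of bounded degree, the median time to a 5% solution is polynomial. We also reduce the QUBO to at most $N-1$ variables, with a proven bound on the loss. The results are mathematical, and no experiments are reported.

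## 1 Introduction

Households that trade electricity with each other still use the public grid, and its operator has to recover the cost of that use. Bucher et al. (2025) attribute this cost by selecting producer-consumer trades whose combined flow approximates the physical power flow at low total fee.

Their model is a dense QUBO, which makes it a natural test for Quantum Annealing (QA). In their benchmark, classical branch-and-cut scaled best, at about $1.02^n$. They tentatively concluded that the problem is a poor target for quantum optimization. Measurements on small grids cannot show whether this growth belongs to the problem or only to the solvers.

This paper contributes two sets of guarantees for the unchanged model. First, we determine the worst-case time to solution on sparse grids up to a constant in the exponent: it is exponential in the number of buses rather than the number of possible trades. Second, we give polynomial-time algorithms with error bounds, together with a much smaller QUBO.

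| | Bucher et al. (2025) | This paper |
|---|---|---|
| Time to 5% error | $\propto1.02^{n}\approx 1.02^{N^2/4}$, fitted | $2^{O(N)}$ on all sparse instances (Theorem 1) |
| Lower bound | none | no $2^{o(N)}$, conditional (Theorem 2) |
| QUBO variables | $\approx N^2/4$ | $\le N-1$, bounded loss (Theorem 3) |
| Random loads | exponential fit | polynomial on planar bounded-degree grids at fixed tariffs (Theorem 4) |

Sec. 2 collects tools and earlier work, and Sec. 3 states the model and its structure. Sec. 4 treats radial grids as a case study. Sec. 5 gives the algorithms and bounds, and Sec. 6 concludes.

## 2 Background & Related Work

### 2.1 Quantum Annealing and Classical Solvers

Bucher et al. define the Time to Solution (TTS) as the time needed to obtain, with 99% probability, a solution within 5% of the optimum. Their fits are $1.02^n$ for Gurobi and $1.08^n$ for simulated annealing. Their annealer embeds at most 169 fully connected variables, which corresponds to 26 buses split evenly between producers and consumers.

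### 2.2 Mathematical Tools

We use four published results.

- **(T1)** Convex quadratic programs with rational data can be solved exactly in polynomial time (Kozlov et al., 1980).
- **(T2)** Under the Exponential Time Hypothesis (ETH) for 3-SAT, Subset Sum on $k$ numbers cannot be decided in time $2^{o(k)}$ times a polynomial in the input length (Jansen et al., 2016).
- **(T3)** If independent real random variables $X_i$ have densities at most $\chi$, then $\sum_i t_iX_i$ has density $O(\chi/\|t\|)$ (Rudelson and Vershynin, 2015, Theorem 4.1).
- **(T4)** The $k$-th smallest Laplacian eigenvalue of a planar graph with $N$ vertices and maximum degree $\Delta$ is $O(\Delta k/N)$ (Kelner et al., 2011, Theorem 1.2).

### 2.3 Related Work

The model builds on the network charges of Baroche et al. (2019), and we know of no later solver or guarantee for it. Khonji et al. (2016) derive hardness from Subset Sum for a different power flow problem with indivisible demands. Khanpour and Talkington (2026) prove limits on quantum linear-system methods for power flow.

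The closest general algorithms are those for integer programs with few rows. For integer volumes at most $D$, dynamic programming in the manner of Papadimitriou (1981) solves the model in time $(ND)^{O(N)}$. Dadush et al. (2023) treat a linear cost plus a convex function of a few integer linear forms. Chen et al. (2026) obtain an exponent linear in the number of rows when that number is fixed. These bounds depend on the magnitude of the matrix entries. Theorem 1 depends only polynomially on their bit length, and has no $\log N$ in its exponent.

Several of our ingredients are known. List trimming goes back to Ibarra and Kim (1975), and Lemma 1(b) is a form of Kirchhoff's spanning-tree formula. Forests of fractional variables appear in Lenstra et al. (1990), and solving the subproblem left by a relaxation is the idea of Berthold (2014). Rounding along directions of small eigenvalue follows Larsen (2019), and pairwise rounding follows Srinivasan (2001). What is new is the decomposition behind Theorem 1 and the resulting guarantees for this model.

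## 3 Problem Formulation

### 3.1 Power Flow Matching

The grid is a connected graph $G(V,E)$ with $N$ buses and positive line susceptances. Its buses are split into producers $P$ and consumers $C$. Bus $i$ has volume $q_i>0$ and injects $d_i=q_i$ if $i\in P$, or $d_i=-q_i$ if $i\in C$. The injections sum to zero.

A trade $j=(p,c)$ has volume $\nu_j=\min\{q_p,q_c\}$. There are $n=|P||C|$ trades, and we set $D=\max_j\nu_j$. The matrix $A$ has columns $\nu_j(\mathbf 1_p-\mathbf 1_c)$, where $\mathbf 1_i$ is a unit vector.

Join one bus to a ground node by an auxiliary line, and let $m=|E|+1\ge N$. Let $B$ be the $N\times m$ incidence matrix without the ground row, and $Y$ the diagonal matrix of susceptances. Then
$$H=YB^\top(BYB^\top)^{-1}$$
satisfies $BH=I$. If the entries of $r$ sum to zero, $Hr$ is the DC power flow of $r$ and vanishes on the auxiliary line. The physical flow is $w=Hd$, and the trade flows are the columns of $F=HA$. We call a family of grids *sparse* if $m=O(N)$.

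### 3.2 Optimization Model

Given line capacities $W_e>0$, a fee parameter $\rho\ge0$ and a penalty $\alpha>0$, the QUBO of Bucher et al. is to minimize
$$f(x)=\alpha\|w-Fx\|^2+M^\top x,\qquad M_j=\rho\sum_{e\in E}\frac{[w_eF_{ej}]^+}{W_e},\tag{1}$$
over $x\in\{0,1\}^n$. Here $\|\cdot\|$ is the Euclidean norm and $[t]^+=\max\{t,0\}$.

We write $f^*$ for the minimum and $(f(x)-f^*)/f^*$ for the relative error of $x$. The data are rational, with total bit length $L$. The same formula defines $f$ on $[0,1]^n$. The tariff enters our error bounds through
$$\theta=\min\Big\{1,\ \frac{\rho}{2\alpha\max_eW_e}\Big\}.$$

### 3.3 Model Structure

**Lemma 1.**

(a) Every $r\in\mathbb R^N$ satisfies $\|r\|_1\le2\sqrt m\,\|Hr\|$.

(b) Let $K$ have $s$ columns, each of the form $\mathbf 1_i$ or $\mathbf 1_i-\mathbf 1_{i'}$. Every $s\times s$ minor of $HK$ has absolute value at most 1. Hence
$$\det\big((HK)^\top HK\big)\le\binom ms\le(\mathrm em/s)^s .$$
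In particular, $|H_{ei}|\le1$ and $|F_{ej}|\le D$.

*Proof.* (a) We have $\|r\|_1=\|BHr\|_1\le2\|Hr\|_1\le2\sqrt m\|Hr\|$.

(b) Let the $s\times m$ matrix $J$ select $s$ rows. Then
$$\begin{pmatrix}B&K\\J&0\end{pmatrix}\begin{pmatrix}YB^\top&0\\0&I_s\end{pmatrix}=\begin{pmatrix}BYB^\top&K\\JYB^\top&0\end{pmatrix}.$$
By the Schur complement, the right side has determinant $\pm\det(BYB^\top)\det(JHK)$.

The first factor is an incidence matrix with unit rows appended, so it is totally unimodular. The nonzero maximal minors of the second factor are $\pm\prod_{e\in T}Y_{ee}$, one for each spanning tree $T$. Their absolute values sum to $\det(BYB^\top)$ by the matrix-tree theorem. The Cauchy–Binet formula therefore gives $|\det(JHK)|\le1$, and a second application gives the determinant bound. ∎

**Lemma 2.** Let $y\in[0,1]^n$.

(a) $f(y)\ge(2\theta-\theta^2)\alpha\|w\|^2\ge\theta\alpha\|w\|^2$.

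(b) If $f(y)\le f(0)$, then $\theta\alpha\sum_{e,j}y_j|w_eF_{ej}|\le f(y)$.

*Proof.* Put $v=Fy$. Since $2[t]^+=|t|+t$,
$$M^\top y\ge\theta\alpha\Big(\sum_{e,j}y_j|w_eF_{ej}|+w^\top v\Big)\ge2\theta\alpha\,w^\top v.\tag{2}$$
Part (a) follows from the identity
$$\|w-v\|^2+2\theta w^\top v=\|v-(1-\theta)w\|^2+(2\theta-\theta^2)\|w\|^2.$$
If $f(y)\le f(0)$, then $\|w-v\|\le\|w\|$, so $w^\top v\ge0$. The first inequality of (2) now gives (b). ∎

## 4 Case Study

On a radial grid with identical lines and $\theta<1$, the continuous relaxation of (1) has a closed form. Decompose $w$ into producer-to-consumer paths that follow the direction of flow. The amount $z_j$ on the path of trade $j$ is at most $\nu_j$, so $y_j=(1-\theta)z_j/\nu_j$ lies in $[0,1]$.

This point has $Fy=(1-\theta)w$ and makes (2) tight. It therefore attains the first bound of Lemma 2(a) and is optimal. Its fee income is $2\theta(1-\theta)\alpha\|w\|^2$, which first rises and then falls with $\rho$. Bucher et al. observed the same shape on a meshed grid.

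As a running example, take a path with $N/2$ producers followed by $N/2$ consumers, all with volumes in $[1/2,3/2]$. A line with $k$ buses on its shorter side carries at least $k/2$, so $\|w\|^2\ge N^3/48$. We will see that rounding the relaxation costs only $O(\alpha N\log N)$ on this feeder.

## 5 Runtime Guarantees

### 5.1 Setup

Theorems 1–3 concern worst-case instances. Theorem 4 concerns the following bounded version of the load generator of Bucher et al.

**Random loads.** Fix a grid and any split of its buses with $1/2\le|P|/|C|\le2$. Draw independent values $a_p,b_c\in[1,\kappa]$ with densities at most $\chi$, for example from truncated normal distributions. Round them down to multiples of a fixed power of two that is at most $1/N$. With $\Sigma_a=\sum_pa_p$ and $\Sigma_b=\sum_cb_c$, balance the market by setting $q_c=b_c$ and $q_p=a_p\Sigma_b/\Sigma_a$.

### 5.2 Worst-Case Time to Solution

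**Theorem 1.** For every instance and every $\varepsilon\in(0,1]$, a deterministic algorithm finds $x\in\{0,1\}^n$ with $f(x)\le(1+\varepsilon)f^*$ in time
$$\Big(\frac{2m}{\varepsilon N}\Big)^{O(N)}\mathrm{poly}(L).$$
On sparse grids with fixed $\varepsilon$, this is $2^{O(N)}\mathrm{poly}(L)$. The exponent is $O(\sqrt n)$ when $|P|$ and $|C|$ are comparable.

The algorithm separates trades by size. An optimal solution contains few large trades, so their number at each bus can be guessed. Small trades may be numerous, but their total volume is small. Both kinds are assembled in trimmed tables whose sizes are controlled by Lemma 1.

*Proof.* Fix an optimum $x^*$ with residual $r^*=d-Ax^*$. Suppose first that we know a number $R>0$ with $\alpha R^2\ge f^*$. Put
$$\Gamma=2\sqrt m\,R,\qquad\eta=\varepsilon/40,\qquad\eta_\ell=\eta\,8^{-\ell}.$$
Then $\|Hr^*\|\le R$, and Lemma 1(a) gives $\|r^*\|_1\le\Gamma$. The *distance* between two vectors $r,r'$ will mean $\|H(r-r')\|$.

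**Step 1: Light and heavy trades.** The *owner* of a trade is its endpoint of smaller volume, with ties given to the producer. The other endpoint is its *partner*. A bus is *light* if $q_i\le\Gamma/N$ and *heavy* otherwise. A trade has the type of its owner. We split every selection accordingly as $x=x^{\rm l}+x^{\rm h}$.

Under $x^*$, bus $i$ trades a total volume of at most $q_i+|r_i^*|$. Summing over the light buses shows that the light trades of $x^*$ have total volume at most $2\Gamma$. Hence
$$\|Ax'\|_1\le4\Gamma\quad\text{for every subset $x'$ of the light trades of $x^*$.}\tag{3}$$

Let $k_i$ be the number of heavy trades of $x^*$ owned by bus $i$. For a heavy bus, $k_i\le1+|r_i^*|/q_i\le1+N|r_i^*|/\Gamma$. Thus $\sum_ik_i\le2N$. There are at most $\binom{3N}{N}\le8^N$ such vectors $k$, and the algorithm tries all of them. From now on, let $k$ be the correct one.

A selection of heavy trades is described by sets $T_i$, where $T_i$ lists the owners of the selected trades with partner $i$. Define
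$$g_i=(1-k_i)d_i+\sum_{i'\in T_i}d_{i'}.$$
This number depends only on $k$ and $T_i$. If every bus $i'$ occurs in exactly $k_{i'}$ of the sets, then $g=d-Ax^{\rm h}$. For $x^*$, the vector $g$ equals $r^*+A(x^*)^{\rm l}$, so (3) gives
$$\|g\|_1\le5\Gamma.\tag{4}$$

**Step 2: Tables.** Number the buses and halve the index range repeatedly, after padding it to a power of two. At level $\ell$, each interval contains at most $2N2^{-\ell}$ buses. We use two hierarchies of blocks.

- A *light block* is a pair $(I,J)$ of level-$\ell$ intervals. It contains the light trades with producer in $I$ and consumer in $J$, and it has four children. A selection $x'$ of these trades has the vector $Ax'$ and the label $0$.
- A *heavy block* is one level-$\ell$ interval $J$. It contains the heavy trades with partner in $J$, and it has two children. A selection has the vector $\sum_{i\in J}g_i\mathbf 1_i$. Its label records how many of the selected trades each bus owns.

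Vectors, labels and fees $M^\top x'$ add over children. All vectors of a level-$\ell$ block are supported on one set of at most $4N2^{-\ell}$ buses.

We compute a table of selections for each block, from the bottom up. At a leaf, the candidates are all selections, of which there are at most $2^N$. At any other block, they are all combinations of one entry from each child. The candidates of a level-$\ell$ block are trimmed as follows.

1. Delete a candidate if its label exceeds $k$ in some coordinate, or if its vector has $\ell_1$-norm above $6\Gamma$.
2. Scan the remaining candidates in order of increasing fee. Keep a candidate unless an entry with the same label has already been kept within distance $\eta_\ell R$.

Finally, combine every light root entry with every heavy root entry of label $k$, and return the combination with the smallest value of $f$.

**Step 3: Accuracy.** Compare the entries of a level-$\ell$ table with the restriction of $x^*$ to its block. We claim that some entry has the same label, no larger fee, and a vector within distance $2\eta_\ell R$.

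At a leaf, the restriction itself is a candidate. At any other block, the entries supplied by induction for the children combine to a candidate. It has the right label and no larger fee, and it lies within distance $4\cdot2\eta_{\ell+1}R=\eta_\ell R$.

By (3), (4) and Lemma 1(a), this candidate has $\ell_1$-norm at most $5\Gamma+\eta_\ell\Gamma\le6\Gamma$. It therefore survives the deletion. The scan either keeps it or has already kept an entry with the same label and no larger fee within a further distance $\eta_\ell R$. This proves the claim.

The two roots thus yield a selection $x$ with $M^\top x\le M^\top x^*$. Its residual $d-Ax=g-Ax^{\rm l}$ lies within distance $4\eta R$ of $r^*$. Consequently,
$$f(x)\le f^*+\alpha R^2(8\eta+16\eta^2)\le f^*+\varepsilon\alpha R^2/4.\tag{5}$$

**Step 4: Table size.** Fix a level-$\ell$ block whose support has $s$ buses, and fix a label. In the corresponding space $\mathbb R^s$, place the ellipsoid $\{z:\|Hz\|\le\eta_\ell R/2\}$ around each kept vector. These ellipsoids are disjoint. By Lemma 1(a), they lie in the $\ell_1$-ball of radius $7\Gamma$, whose volume is
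$$(14\Gamma)^s/s!\le(28\,\mathrm e\sqrt m\,R/s)^s.$$

The Euclidean unit ball contains a cube of side $2/\sqrt s$. By Lemma 1(b), each ellipsoid therefore has volume at least
$$(\eta_\ell R/\sqrt s)^s\,(\mathrm em/s)^{-s/2}.$$
Since $28\,\mathrm e^{3/2}<126$, at most $\big(126m/(s\eta_\ell)\big)^s$ vectors are kept.

This expression increases with $s$ for $s\le4N$. Substituting $s=4N2^{-\ell}$ and using $\ell2^{-\ell}\le1/2$ bounds it by
$$\Big(\frac{32\cdot16^\ell m}{\eta N}\Big)^{4N2^{-\ell}}\le\Big(\frac{128m}{\eta N}\Big)^{4N}.$$

There are at most $\prod_i(k_i+1)\le4^N$ labels and $O(N^2)$ blocks. The work per block is polynomial in the table sizes and in $L$. All tests can be done exactly by comparing squares of rationals. One run therefore meets the stated time bound.

**Step 5: The scale.** All values of $f$ on $\{0,1\}^n$ are multiples of $1/Q$, for a computable integer $Q$ of polynomial bit length. Also $f(0)\ge1/Q$, because $d\neq0$. Run the procedure for each power of two $R$ with $1/(4Q)\le\alpha R^2\le4f(0)$, and return the best result. This takes polynomially many runs.

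If $f^*>0$, one run has $f^*\le\alpha R^2<4f^*$, and (5) gives the claim. If $f^*=0$, one run has $\alpha R^2<1/Q$, and (5) forces $f(x)=0$. ∎

**Theorem 2.** Under ETH, no algorithm finds $x$ with $f(x)\le2f^*$ on all instances in time $2^{o(N)}\mathrm{poly}(L)$. This holds even when the grid is a path with identical lines, $\rho>0$ and $n\ge2N^2/9$.

*Proof.* Take a Subset Sum instance with positive integers $b_1,\dots,b_k$, where $k\ge2$, total $\Sigma$ and target $0<t<\Sigma$. Create consumers with volumes $b_i$ and two producers with volumes $t$ and $\Sigma-t$. Add $k$ large producers and $k$ large consumers, each of volume $2\Sigma$. Place all buses on a path. Then $N=3k+2$ and $n=2k(k+2)\ge2N^2/9$.

Suppose that $Ax=d$. A large consumer obtains at most $\Sigma$ from the two small producers. It must therefore trade with a large producer, which exhausts both of them. Hence the large buses are perfectly matched and have no other trades.

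A small consumer cannot trade with both small producers, since $\min\{b_i,t\}+\min\{b_i,\Sigma-t\}>b_i$. It thus buys exactly $b_i$ from one of them, and the customers of the first producer form a subset with sum $t$. Conversely, such a subset gives a solution of $Ax=d$.

Choose $\rho>0$ so small that $\sum_jM_j<\alpha/(2m)$, which needs polynomially many bits. A yes-instance then has $f^*<\alpha/(2m)$. In a no-instance, every residual is a nonzero integer vector with sum zero. Its $\ell_1$-norm is at least 2, so Lemma 1(a) gives $f^*\ge\alpha/m$. A factor-2 approximation distinguishes the two cases, and (T2) applies. ∎

### 5.3 Solution Quality in Polynomial Time

**Theorem 3.** In deterministic polynomial time, one can compute:

(a) a minimizer $y$ of $f$ over $[0,1]^n$ whose fractional trades form a forest $S$ on the buses, so that $|S|\le N-1$;

(b) a binary vector $x$ that agrees with $y$ outside $S$ and satisfies
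$$f(x)\le f(y)+\tfrac34\alpha mD^2(1+\ln N).$$

Since $f(y)\le f^*$, the QUBO in the variables $S$ alone has an optimum within this additive bound of $f^*$. For $\rho>0$, the relative error of $x$ is at most
$$\frac{3mD^2(1+\ln N)}{4\theta\|w\|^2}.$$

*Proof.* (a) Find a minimizer $y$ by (T1). While the columns of $A$ at its fractional coordinates are dependent, move along a dependency until one of these coordinates becomes integral. The objective is linear along this line, and both directions are feasible, so it is constant by optimality. At the end the columns are independent, which means that their trades form a forest.

The partial derivatives of $f$ at $y$ vanish on $S$. Every $x$ that agrees with $y$ outside $S$ therefore satisfies
$$f(x)=f(y)+\alpha\|F(x-y)\|^2.\tag{6}$$

(b) Put $\lambda_s=3mD^2/s$ and $\Psi(z)=\sum_jz_j(1-z_j)$. For $s\ge1$, define
$$\Phi_s(z)=\|F(z-y)\|^2+\lambda_s\big(\Psi(z)-s/4\big)+\tfrac14\sum_{t=1}^s\lambda_t.$$

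Start from $z=y$, and let $U$ be the current set of fractional coordinates, with $|U|=s$. Lemma 1(b) gives $\det(F_U^\top F_U)<\lambda_s^s$. Hence some $u\ne0$ supported on $U$ satisfies $\|Fu\|^2<\lambda_s\|u\|^2$. Symmetric Gaussian elimination on $F_U^\top F_U-\lambda_sI$ finds such a rational vector.

The function $\Phi_s$ is concave along $u$. One of the two points where the line through $z$ in direction $u$ leaves the cube thus has no larger value of $\Phi_s$. Move to that point, which makes another coordinate integral.

Whenever $s\geq2$ and $z$ has at most $s-1$ fractional coordinates,
$$\Phi_{s-1}(z)-\Phi_s(z)=(\lambda_{s-1}-\lambda_s)\big(\Psi(z)-(s-1)/4\big)\le0.$$
Lowering the index therefore never raises the potential. For nonempty $S$, the final binary point satisfies
$$\|F(x-y)\|^2=\Phi_1(x)\le\Phi_{|S|}(y)\le\tfrac14\sum_{t=1}^{|S|}\lambda_t\le\tfrac34mD^2(1+\ln N).$$
Equation (6) and Lemma 2(a) now give both error bounds.

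In (a) and (b), each direction depends only on the input and the current fractional set. Each move thus multiplies the common denominator by an integer of polynomial length, and the running time is polynomial. ∎

For the feeder of Sec. 4, the relative error is at most $81(1+\ln N)/(\theta N^2)$. With $\theta=0.1$ and $N=400$, this guarantees an error below 4% on a QUBO with 40,000 variables.

Random loads cancel more strongly than those of this feeder and need a finer argument. Define
$$\beta_e^2=\min_{t\in\mathbb R}\sum_i(H_{ei}-t)^2,\qquad\Lambda=\frac1m\sum_e\beta_e^2.$$
The number $\Lambda$ depends only on the grid. It is the mean squared line flow caused by independent unit-variance injections after their average is subtracted.

**Theorem 4.** There is a randomized polynomial-time algorithm with the following property. Let $\rho>0$ and $\delta\in(0,1)$. On every grid, with probability at least $1-\delta$ over the random loads of Sec. 5.1, its expected relative error is at most
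$$\frac{c_0}{\theta\,\Lambda^{1/4}},$$
where $c_0$ depends only on $\kappa$, $\chi$ and $\delta$. Planar grids of maximum degree $\Delta$ have $\Lambda=\Omega((\log N)/\Delta)$, for any susceptances.

The proof is in the Appendix.

Now consider planar grids of bounded degree, which include radial ones, with $\theta$ bounded away from zero. For all sufficiently large $N$, the expected error is below 2.5% on at least a $1-\delta$ fraction of the instances. On each of these, Markov's inequality shows that one run reaches 5% with probability at least $1/2$. Seven runs then succeed with probability above 99%. Taking $\delta<1/2$ shows that **the median TTS, the statistic fitted by Bucher et al., is polynomial** in this setting.

### 5.4 Discussion

Theorem 1 shows that growth of the form $c^n$ with $c>1$ is not inherent in the model. On sparse markets with comparable numbers of producers and consumers, any solver with that scaling is eventually overtaken, whether it is classical or quantum.

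The reductions behind Theorem 2 are classical. If ETH also holds for quantum algorithms, then quantum solvers cannot run in time $2^{o(N)}$ either. The worst-case quantum speedup on sparse grids is then at most polynomial. This gives a precise conditional form to the tentative conclusion of Bucher et al.

Theorem 3 changes what fits on an annealer. The 57-bus case needs at most 56 variables, and the limit of 169 variables now admits 170 buses instead of 26. The reduced QUBO need not contain the exact optimum, but $f(y)$ certifies the quality of every returned sample.

These results have three limitations.

- The constants in Theorems 1 and 4 are large, and the tables of Theorem 1 need exponential memory. We do not claim to beat Gurobi on grids with 9 to 57 buses.
- Theorem 2 uses long numbers and a very small fee. It shows that Theorem 1 is optimal over all instances, not that typical instances are hard.
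- Theorem 4 needs $\theta\Lambda^{1/4}$ to be large. Bucher et al. use one cable type but retune $\rho$ between 15 and 45 ct/kWh. If fees shrink or capacities grow quickly with $N$, its bound can be vacuous. Theorem 1 has no such restriction.

## 6 Conclusion

We asked whether the observed $1.02^n$ scaling of P2P grid cost allocation is necessary, and what can be guaranteed efficiently.

The scaling is not necessary. Any fixed accuracy is reachable in time $2^{O(N)}$ on every sparse grid, and under ETH the order of this exponent cannot be improved.

In polynomial time, the model reduces to at most $N-1$ binary variables with a bounded loss. For bounded random loads and fixed tariff parameters on planar grids of bounded degree, the relative error tends to zero. It remains open whether a polynomial-time approximation scheme exists for worst-case loads on such grids at fixed $\theta$. The rounding algorithms also remain to be tested in practice.

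## Appendix: Proof of Theorem 4

### A.1 Randomized Rounding

Compute $y$ and the forest $S$ from Theorem 3(a), and root each tree. Every trade of $S$ then has an upper and a lower end. Each bus is the lower end of at most one trade. Process the buses one at a time, as follows.

1. While the bus is the upper end of two fractional trades $j,j'$, change them by increments $\xi_j,\xi_{j'}$ with $\nu_j\xi_j+\nu_{j'}\xi_{j'}=0$. Move to one of the two ends of the feasible segment, with probabilities that give mean zero.
2. If one such trade remains fractional, round it to 0 or 1 with an increment of mean zero.

Call the result $x$. The algorithm returns the better of $x$ and the empty selection.

**Lemma 3.** For every line $e$,
$$\mathbb E\,\big(F(x-y)\big)_e^2\le\min\Big\{2D\sum_jy_j|F_{ej}|,\ D^2\beta_e^2\Big\}.$$

*Proof.* The process is a martingale, so the expected squared increments add. In particular, the values $\mathbb E\xi_j^2$ sum over all steps to $y_j(1-y_j)\le\min\{y_j,1/4\}$.

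A step changes at most two variables. The squared change of the flow on $e$ is therefore at most $2\sum_jF_{ej}^2\xi_j^2\le2D\sum_j|F_{ej}|\xi_j^2$. This gives the first bound.

For the second, let $h$ be row $e$ of $H$ minus its average. Then $\|h\|=\beta_e$ and $F_{ej}=\nu_j(h_p-h_c)$ for $j=(p,c)$. Write $i(j)$ for the lower end of $j$.

In a paired step, the terms of the common upper end cancel. The squared change is then at most $2D^2\big(h_{i(j)}^2\xi_j^2+h_{i(j')}^2\xi_{j'}^2\big)$. In the single step at bus $i$, it is at most $2D^2\big(h_{i(j)}^2+h_i^2\big)\xi_j^2$.

Each bus thus collects expected squared increments of at most $1/4$ as a lower end and at most $1/4$ as an upper end. The total is at most $D^2\|h\|^2$. ∎

### A.2 Lines with Small Flow

**Lemma 4.** There is a constant $c_1\ge1$, depending only on $\kappa$ and $\chi$, such that
$$\Pr\big[|w_e|\le t\big]\le c_1(t+1)/\beta_e$$
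for all $t\ge0$ and all lines with $\beta_e>0$.

*Proof.* Rounding the drawn values changes them by at most 1 in $\ell_1$-norm. Since $\Sigma_b/\Sigma_a\in[1/(2\kappa),2\kappa]$, it changes $d$ by $O(\kappa)$ in $\ell_1$-norm. As $|H_{ei}|\le1$, it also changes $w_e$ by $O(\kappa)$. It therefore suffices to prove a bound $O(t/\beta_e)$ for the unrounded values.

Define the weighted means $h_P=\sum_pa_pH_{ep}/\Sigma_a$ and $h_C=\sum_cb_cH_{ec}/\Sigma_b$. Then
$$w_e=\sum_cb_c(h_P-H_{ec})=\frac{\Sigma_b}{\Sigma_a}\sum_pa_p(H_{ep}-h_C).\tag{7}$$
Let $\sigma_P^2=\min_z\sum_p(H_{ep}-z)^2$, and define $\sigma_C^2$ in the same way. These two numbers are not random.

If $\sigma_P\le\sigma_C$, condition on $a$. The mean $h_P$ minimizes the $a$-weighted sum of squares, and $1\le a_p\le\kappa$. Hence
$$\sum_p(H_{ep}-h_P)^2\le\kappa\sigma_P^2\le\kappa\sigma_C^2\le\kappa\sum_c(H_{ec}-h_P)^2.$$
It follows that $\beta_e^2\le(1+\kappa)\sum_c(H_{ec}-h_P)^2$. The first sum in (7) is thus a linear form in $b$ whose coefficient vector has norm at least $\beta_e/\sqrt{1+\kappa}$, and (T3) gives the bound.

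If $\sigma_P>\sigma_C$, condition on $b$ and apply the same argument to the second sum in (7). The event $|w_e|\le t$ forces that sum to have absolute value at most $2\kappa t$. ∎

### A.3 The Error Bound

Put $Z=\sum_e\beta_e^2=m\Lambda$, $\tau=\Lambda^{1/4}$ and $\gamma=\delta/(8c_1)$. Note that $D\le\kappa$.

By Lemma 2(a), the empty selection has relative error at most $1/\theta$. This proves the bound when $\tau<\gamma^{-1/2}$. Assume from now on that $\tau\ge\gamma^{-1/2}>1$.

Define
$$E_0=\{e:|w_e|\le\tau\},\qquad E_1=\{e:|w_e|\le\gamma\beta_e\}.$$
The Cauchy–Schwarz inequality gives $\sum_e\beta_e\le\sqrt{mZ}=Z/\tau^2$. Taking expectations over the loads and using Lemma 4,
$$\mathbb E\sum_{e\in E_0}\beta_e^2\le\frac{2c_1Z}{\tau},\qquad\mathbb E\sum_{e\in E_1}\beta_e^2\le c_1(\gamma+\tau^{-2})Z\le\frac{\delta Z}4.$$
By Markov's inequality, with probability at least $1-\delta$ the first sum is at most $4c_1Z/(\delta\tau)$ and the second is at most $Z/2$. Fix such loads. The lines outside $E_1$ give $\|w\|^2\ge\gamma^2Z/2$, so Lemma 2(a) yields
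$$f(y)\ge\theta\alpha\gamma^2Z/2.\tag{8}$$

Now take expectations over the rounding in (6). Outside $E_0$, use the first bound of Lemma 3 together with $|w_e|>\tau$ and Lemma 2(b). On $E_0$, use the second bound of Lemma 3. With (8), this gives
$$\mathbb Ef(x)-f(y)\le\frac{2\kappa}{\theta\tau}f(y)+\frac{4c_1\alpha\kappa^2Z}{\delta\tau}\le\frac{f(y)}{\theta\tau}\Big(2\kappa+\frac{8c_1\kappa^2}{\delta\gamma^2}\Big).$$
Since $f(y)\le f^*$, the error bound follows.

### A.4 Planar Grids

Let $u_2,\dots,u_N$ be orthonormal eigenvectors of the unweighted Laplacian of $G$, orthogonal to the constant vector, with eigenvalues $\mu_2\le\dots\le\mu_N$. They form a basis of the vectors with sum zero, so $Z=\sum_{k=2}^N\|Hu_k\|^2$.

The flow $Hu_k$ vanishes on the auxiliary line. On the other lines, $B^\top u_k$ has squared norm $\mu_k$. Hence
$$1=u_k^\top BHu_k\le\sqrt{\mu_k}\,\|Hu_k\|.$$
By (T4),
$$Z\ge\sum_{k=2}^N\frac1{\mu_k}=\Omega\Big(\frac{N\log N}{\Delta}\Big).$$
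Planar grids have $m\le3N$, so $\Lambda=\Omega((\log N)/\Delta)$. This completes the proof of Theorem 4. ∎
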